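\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Full-mass witness sieves for the Erd\H{o}s--Straus conjecture,\\ and the exponent $1-1/(2^k-k-1)$ for sums of $k$ unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_{K,k}(N)$ count the $n\le N$ for which $K/n$ is not a sum of $k$ unit fractions. For the Erd\H{o}s--Straus equation, Dahan recently raised Vaughan's exponent $2/3$ to $5/7$, and Trybushnyi proved $E_{4,3}(N)\le N\exp(-(\log N)^{3/4}/8689)$ for large $N$. We prove three unconditional results. First,
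\[
E_{4,3}(N)\le N\exp\bigl(-(c+o(1))(\log N)^{3/4}\bigr),\qquad c=2\bigl(63\zeta(3)\bigr)^{-1/4}=0.6779\ldots.
\]
Second, for all fixed $K$ and $k\ge3$,
\[
E_{K,k}(N)\ll N\exp\bigl(-c_{K,k}(\log N)^{1-1/(2^k-k-1)}\bigr).
\]
For every $k\ge4$ this improves Elsholtz's exponent $1-1/(2^{k-1}-1)$ of 2001. The bound also counts the integers with few representations, and the method shows that almost all primes $p$ have $\gg(\log p)^3$ Erd\H{o}s--Straus representations. Third, $K/n$ is a sum of three unit fractions for almost all $n\le N$ whenever $K\le(\log N)^{3+\log7-\eps}$. The previous range was $K=o((\log N)^3)$. For $k=3$ we do not improve the exponent $3/4$ itself.
\end{abstract}

\section{Introduction}

\subsection{Background and the three existing sieves}

For $k\ge3$ and positive integers $K,n$, let $f_k(K,n)$ be the number of solutions of
\begin{equation}\label{eq:main}
\frac Kn=\frac1{x_1}+\dots+\frac1{x_k}
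\end{equation}
in positive integers. Call $n$ \emph{exceptional} if $f_k(K,n)=0$, and let $E_{K,k}(N)$ be the number of exceptional $n\le N$. Erd\H{o}s and Straus conjectured that $f_3(4,n)>0$ for all $n\ge2$. Schinzel conjectured that $f_3(K,n)>0$ for each $K$ and all large $n$.

The known bounds for $E_{K,k}(N)$ come from \emph{witnesses}, that is, residue classes in which \eqref{eq:main} is solved by an identity. The \emph{mass} of a family of witnesses is the sum of their densities. Roughly speaking, a sieve on $[1,N]$ can combine $(\log N)/t$ moduli of size $e^t$. If those moduli carry mass $t^D$, the resulting saving is $\exp(-c(\log N)^{D/(D+1)})$. Three kinds of moduli have been used.

\begin{enumerate}[(1)]
\item \emph{Prime moduli.} Vaughan \cite{Vaughan} obtained the exponent $2/3$ for $k=3$. Elsholtz \cite{Elsholtz} obtained $1-1/(2^{k-1}-1)$ for general $k$, which as far as we know is still the record for $k\ge4$.
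\item \emph{Semi-composite moduli.} Dahan \cite{Dahan} used moduli $pq$, with $p$ a large prime and $q$ a small cofactor, to prove
\[
E_{4,3}(N)\ll N\exp\bigl(-c(\log N)^{5/7}(\log\log N)^{-2/7}\bigr).
\]
\item \emph{General composite moduli.} Trybushnyi \cite{Try} used a cluster expansion to prove
\[
E_{K,3}(N)\le N\exp\bigl(-\tfrac1{6144}((\log N)^3/K)^{1/4}\bigr)
\]
for large $N$ and $4\le K\ll(\log N)^3$. For $K=4$ the coefficient of $(\log N)^{3/4}$ is $1/8689$. This is the best previous bound for $k=3$.
\end{enumerate}

We improve the bound in (3) for each fixed $K$, enlarge its range of numerators by a power of $\log N$, and improve the exponent in (1) for every $k\ge4$.

\subsection{Summary of main results}

Throughout, put
\[
D=2^k-k-2,\qquad\text{so that $D=3,10,25$ for $k=3,4,5$.}
\]

\paragraph{1. The exponent $D/(D+1)$ and the number of solutions (Section~\ref{sec:many}).}
For fixed $K$, Theorem~\ref{thm:k} gives
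\[
\#\bigl\{n\le N:\ f_k(K,n)\le(\log N)^{D/(D+1)}\bigr\}\ll N\exp\bigl(-c(\log N)^{D/(D+1)}\bigr).
\]
For $k=3$ this extends the bound with exponent $3/4$ from the integers with no solution to those with at most $(\log N)^{3/4}$ solutions. The same theorem gives $f_k(K,p)\gg(\log p)^D$ for almost all primes $p$. Elsholtz and Tao \cite{ET} proved that $f_3(4,p)\gg(\log p)^{0.549}$ for almost all $p$, and that $\sum_{p\le N}f_3(4,p)\ll N(\log N)^2\log\log N$. Combining our lower bound with their upper bound shows that
\[
f_3(4,p)=(\log p)^{3+o(1)}\qquad\text{for almost all primes }p.
\]

\paragraph{2. Large numerators (Section~\ref{sec:many}).}
Pomerance and Weingartner \cite{PW} showed that most \emph{primes} near $N$ are exceptional for $k=3$ once $K$ is slightly larger than $(\log N)^3$. Typical integers remain soluble much longer. By Theorem~\ref{thm:range},
\[
E_{K,k}(N)=o(N)\qquad\text{uniformly for }K\le(\log N)^{D+\log(2^k-1)-\eps}.
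\]
The theorem also gives $f_3(4,n)\ge(\log n)^{3+\log7-o(1)}$ for almost all $n$. Here $3+\log7=4.945\ldots$ replaces the exponent $\log6=1.791\ldots$ of Elsholtz and Planitzer \cite{EP}.

\paragraph{3. The constant for three fractions (Section~\ref{sec:full}).}
For fixed $K\ge4$, Theorem~\ref{thm:const} gives
\[
E_{K,3}(N)\le N\exp\bigl(-(c_K+o(1))(\log N)^{3/4}\bigr)
\]
with an explicit $c_K>0.92K^{-1/4}$. In particular $c_4=0.6779\ldots$, which is more than $5800$ times the constant in \cite{Try}. Unlike that result, ours is only asymptotic in $N$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Quantity & Previous & This paper\\
\midrule
Coefficient of $(\log N)^{3/4}$ for $E_{4,3}$ & $1/8689$ \cite{Try} & $0.6779\ldots$\\
Exponent for $k=4,5,6$ & $6/7,\ 14/15,\ 30/31$ \cite{Elsholtz} & $10/11,\ 25/26,\ 56/57$\\
Range in which $E_{K,3}(N)=o(N)$ & $K=o((\log N)^3)$ \cite{Try} & $K\le(\log N)^{3+\log7-\eps}$\\
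$f_3(4,p)$ for almost all primes & $\gg(\log p)^{0.549}$ \cite{ET} & $\gg(\log p)^3$\\
\bottomrule
\end{tabular}
\caption{Comparison with earlier bounds.}
\end{table}

\paragraph{Sources of the methods.}
Section~\ref{sec:many} follows the plan of \cite{Dahan}: use moduli $pq$, condition on the residues modulo the cofactors, and apply the Bombieri--Vinogradov theorem to a modulus not involving $q$. The parametrization by relative greatest common divisors is due to Elsholtz \cite{Elsholtz}, and the distribution of the prime factors of $n$ among the denominators appears in \cite{EP}. The new ingredients are a family in which all $D$ parameters contribute to the mass, and a rigidity lemma showing that its classes are distinct.

From \cite{Try} we take the reduction to integers without small prime factors and the averaging over unit classes. Section~\ref{sec:full} also takes from there the squared weight over sets of coprime moduli, its decomposition into clusters, and the lattice count for overlaps. We centre and tilt that weight, as in Selberg's sieve. We also arrange that each conditioned modulus has boundedly many prime factors, which reduces the cluster estimate to a short count. A new estimate for coinciding classes lets us keep asymptotically all the mass of the family.

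\subsection{Notation and standard estimates}

The letters $\ell$ and $p$ denote primes. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if none is. Given $y$, we write $n=n_0n'$ with $n_0$ smooth and $n'$ rough. Scaling a solution shows that
\begin{equation}\label{eq:div}
f_k(K,n)\ge f_k(K,e)\qquad(e\mid n).
\end{equation}
For large $y$ and $Y\ge1$, Rankin's trick with exponent $1/\log y$ gives
\begin{equation}\label{eq:smooth}
\sum_{n_0\ y\text{-smooth}}\frac1{n_0}\ll\log y,\qquad
\sum_{\substack{n_0>Y\\ n_0\ y\text{-smooth}}}\frac1{n_0}\ll Y^{-1/\log y}\log y.
\end{equation}

We write $\E$ for the mean of a periodic function, that is, its expectation for Haar-random $n\in\widehat\Z$. Given $y$, define $b(n)\in\prod_{\ell\le y}\Z_\ell^\times$ by letting its $\ell$-component be $n$ if $\ell\nmid n$, and $1$ otherwise. Suppose that $q$ is $y$-smooth and $\gcd(a,q)=1$. Then the condition $q\mid ab(n)+u$ defines a disjoint union of at most $2^{\omega(q)}$ residue classes with moduli dividing $q$. For $y$-rough $n$ it is the condition $q\mid an+u$. The variable $b(n)$ is independent of the residues of $n$ modulo $y$-rough numbers.

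We use three standard results.
\begin{itemize}
\item The Bombieri--Vinogradov theorem \cite[Ch.~28]{Dav} and partial summation give, for each $A$,
\begin{equation}\label{eq:BV}
\sum_{d\le P^{1/3}}\max_{\gcd(r,d)=1}\Biggl|\sum_{\substack{P<p\le P^3\\p\equiv r\ (d)}}\frac1p-\frac{\log3}{\varphi(d)}\Biggr|\ll_A(\log P)^{-A}.
\end{equation}
\item Let $1\le z\le\log y$ and $x\ge y^z$. By the fundamental lemma \cite[Thm.~2.5]{HR}, among $x$ consecutive terms of a reduced progression modulo $e$, the number of $y$-rough terms is
\begin{equation}\label{eq:FL}
\bigl(1+O(1/z)\bigr)\,x\prod_{\ell\le y,\ \ell\nmid e}(1-1/\ell).
\end{equation}
\item If $g$ is multiplicative and $0\le g\le1$, then by \cite[Thm.~III.3.5]{Ten}
\begin{equation}\label{eq:mean}
\sum_{n\le N}g(n)\ll N\exp\sum_{\ell\le N}\frac{g(\ell)-1}\ell.
\end{equation}
\end{itemize}

\section{Many-parameter semi-composite witnesses and the exponent $1-1/(2^k-k-1)$}\label{sec:many}

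We construct witnesses for $K/(mn)$, where $m$ is a prescribed small factor of the denominator. Each of $D$ free parameters contributes a logarithm to the mass, and each prime factor of $m$ contributes a factor $2^k-1$. In this section implied constants may depend on $k$, and the cutoff defining $b(n)$ is $y=Z$.

\subsection{Construction and rigidity of the witness family}

Let $\ell_0=\ell_0(k)\ge3$ be a constant to be chosen below, and put $W=\prod_{\ell\le\ell_0}\ell$. Let $Z$ be large, $t=\log Z$ and $P=Z^{10^{k+2}}$. Assume that
\begin{equation}\label{eq:Km}
K\le t^{2^k},\qquad Km\le Z,\qquad m\text{ is squarefree},\qquad\gcd(m,KW)=1,
\end{equation}
and put
\[
\eta=\frac{\varphi(Km)}{Km}\gg\frac1{\log t},\qquad\mu=(2^k-1)^{\omega(m)}\,\frac{t^D}K.
\]

The letter $J$ runs over the nonempty subsets of $[k]=\{1,\dots,k\}$. Let $T=\{3,\dots,k\}$. Let $\mathcal J$ consist of the sets $J$ with $|J|\ge2$ other than $\{1,2\}$ and $[k]$, so that $|\mathcal J|=D-1$. A \emph{configuration} $\xi$ consists of a factorization $m=\prod_Jm_J$ and $D$ positive integers $q$ and $z_J$ $(J\in\mathcal J)$. Put $z_J=1$ for $J\notin\mathcal J$, and $g_J=m_Jz_J$. Define
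\begin{gather*}
u=\prod_{1\in J,\ 2\notin J}g_J,\qquad a=\prod_{2\in J,\ 1\notin J}g_J,\qquad G=\prod_{J\subseteq T}g_J,\qquad\Gamma=\prod_{J\subseteq T}z_J,\\
d=K\prod_{J\not\subseteq T}z_J,\qquad R_i=\prod_{J\not\ni i}g_J\quad(i\in T),\qquad R=\sum_{i\in T}R_i.
\end{gather*}
The $k-1$ variables
\[
h_i=z_{\{2,i\}}\quad(3\le i\le k),\qquad h_{k+1}=z_{\{1\}\cup T}
\]
are called \emph{large}. The other $D-k+1$ variables, including $q$, are \emph{small}, and $S$ denotes their product. We call $\xi$ \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $S\le Z$, and $S$ is squarefree and coprime to $KmW$;
\item $Z^{10^i}<h_i\le Z^{2\cdot10^i}$ for each $i$, and the $h_i$ are coprime to each other and to $mS$;
\item $\Gamma\mid R$ and $\gcd(R,qd)=1$.
\end{enumerate}
A prime $p\in(P,P^3]$ \emph{belongs to} $\xi$ if $d\mid pqG+R$. Since $\gcd(qGR,d)=1$, this places $p$ in one reduced class modulo $d$. For $k=3$ and $m=1$ the condition reads $pq\equiv-1\pmod{Kua}$, as in \cite{Dahan}.

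With $H=h_3\cdots h_k$ we have
\begin{equation}\label{eq:R}
R_i=c_iH/h_i,\qquad c_i\mid mS,
\end{equation}
where $c_i$ involves no large variable. For admissible $\xi$ the numbers $q$ and $g_J$ are pairwise coprime, and
\begin{equation}\label{eq:size}
qG\le mS\le Z^2,\qquad R\le Z^{3\cdot10^k},\qquad u,a,d\le P^{1/3}.
\end{equation}

\begin{lemma}[Validity and rigidity]\label{lem:rigid}
Let $\xi,\xi'$ be admissible and let $p$ belong to $\xi$.
\begin{enumerate}[(a)]
\item If $pq\mid an+u$, then $(\xi,p)$ gives a representation of $K/(mn)$ as a sum of $k$ unit fractions.
\item If $p$ also belongs to $\xi'$ and $ua'\equiv u'a\pmod p$, then $\xi=\xi'$.
\item For fixed $n$, distinct pairs $(\xi,p)$ give distinct representations in (a).
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The identity.} The number $\Gamma$ divides $G$ and $R$ and is coprime to $d$. Hence $v=(pqG+R)/(\Gamma d)$ and $w=(an+u)/(pq)$ are positive integers. Put $y_i=\prod_{J\ni i}g_J$ and
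\[
x_1=vwy_1,\qquad x_2=nvwy_2,\qquad x_i=nvy_i\quad(i\in T).
\]
Let $\Pi=\prod_Jg_J=m\Gamma d/K$. Then $\Pi/y_1=Ga$, $\Pi/y_2=Gu$ and $\Pi/y_i=R_i$ for $i\in T$. Therefore
\[
\sum_{i=1}^k\frac1{x_i}=\frac{G(an+u)+wR}{nvw\Pi}=\frac{pqG+R}{nv\Pi}=\frac K{mn}.
\]

\step{Step 2: Recovering $u$, $a$ and the individual terms of $R$.} Assume the hypothesis of (b). By \eqref{eq:size} we have $ua'=u'a$, so $(u,a)=(u',a')$ by coprimality. Now $h_{k+1}$ divides $u'$ and is coprime to $m$, so it divides both $d$ and $d'$. Eliminating $p$ gives $Rq'G'\equiv R'qG\pmod{h_{k+1}}$. Both sides are smaller than $h_{k+1}$, so they are equal. Thus $\sum_{i\in T}\rho_i=\sum_{i\in T}\rho_i'$, where
\[
\rho_i=\frac{R_i}{aqG}=\frac{c_i}{eh_i},\qquad e=\frac{aqG}H\le mS\le Z^2.
\]
Suppose that $i$ is the least index with $\rho_i\ne\rho_i'$. Then $|\rho_i-\rho_i'|\ge Z^{-4-4\cdot10^i}$, whereas all later terms together are at most $2kZ^{2-10^{i+1}}$. This is impossible, so $\rho_i=\rho_i'$ for all $i$.

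\step{Step 3: Recovering the configuration.} By Step 2, the vector
\[
V=(qGa,\ qGu,\ R_3,\dots,R_k)
\]
is proportional to the corresponding vector $V'$. Put $g_T^*=qg_T$, and $g_J^*=g_J$ for $J\ne T$. Then $V_i=\prod_{J\not\ni i}g_J^*$ for every $i\in[k]$. The $g_J^*$ are pairwise coprime, so $V$ is primitive and $V=V'$.

For $J\ne[k]$, the primes of $g_J^*$ are those dividing exactly the $V_i$ with $i\notin J$. Hence $V$ determines $g_J^*$, and so $m_J=\gcd(g_J^*,m)$. This in turn determines $m_{[k]}$, all $z_J$ with $J\ne T$, and the product $qz_T$. Finally $z_T=\gcd(qz_T,R)$ by (A3). This proves (b).

\step{Step 4: Distinct solutions.} We have $x_1/x_2=u/(an)$, which determines $u$ and $a$. Next,
\[
\frac{x_2}{x_3}=\frac{a(an+u)}u\cdot\frac{\rho_3}p
\]
determines $\rho_3/p$. The numerator and denominator of $\rho_3$ are less than $P$, so $p$ is determined. Now (b) determines $\xi$.
\end{proof}

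\subsection{Uniform conditional mass}

For $b\in\prod_{\ell\le Z}\Z_\ell^\times$, call $\xi$ \emph{active at $b$} if $q\mid ab+u$.

\begin{proposition}[Mass of the family]\label{prop:mass}
There is a set $\mathcal W$ of pairs $(\xi,p)$, with $\xi$ admissible and $p$ belonging to $\xi$, such that uniformly in $b$
\[
\eta^{D+2}\mu\ \ll\ \mu(b):=\sum_{\substack{(\xi,p)\in\mathcal W\\ \xi\text{ active at }b}}\frac1p\ \ll\ \mu.
\]
\end{proposition}

\begin{proof}
Fix $b$ and one of the $(2^k-1)^{\omega(m)}$ factorizations of $m$. Steps 1--3 show that
\begin{equation}\label{eq:sumd}
\eta^{D+2}\,\frac{t^D}K\ \ll\sum_{\xi\text{ admissible, active}}\frac1d\ \ll\ \frac{t^D}K.
\end{equation}
We use repeatedly that, for every modulus $e$ and with $h_i$ in the range (A2),
\begin{equation}\label{eq:harm}
\sum_{h_i\equiv r\ (e)}\frac1{h_i}=\frac{10^it}e+O(Z^{-10^i}).
\end{equation}

\step{Step 1: Local conditions.} Fix small variables satisfying (A1). Let $M\le Z^3$ be the product of the primes dividing $KmSW$. We impose conditions on $\mathbf h=(h_3,\dots,h_{k+1})$ modulo each $\ell\mid M$.

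If $\ell\le\ell_0$, take $h_3\equiv0$ and all other $h_i\equiv1$. Then $R\equiv R_3\not\equiv0\pmod\ell$. If $\ell>\ell_0$, require all $h_i$ to be units, and also
\[
\ell\mid R\ \text{ if }\ell\mid\Gamma,\qquad\ell\nmid R\ \text{ if }\ell\mid KS/\Gamma,\qquad\ell\mid ab+u\ \text{ if }\ell\mid q.
\]

If $\ell\mid Kq$, every $c_i$ in \eqref{eq:R} is a unit modulo $\ell$. If $\ell\mid z_J$, then $c_i$ is a unit exactly when $i\in J$. Every $J\in\mathcal J$ meets $T$, and those contained in $T$ have at least two elements. So for $\ell\mid KS$, the proportion of unit tuples with $\sum c_i/h_i\equiv0$ is at most $1/(\ell-1)$. For $\ell\mid\Gamma$ it is also at least $(\ell-2)/(\ell-1)^2$. For $\ell\mid q$, the last condition selects one unit value of $h_{k+1}$, a variable that occurs in neither $R$ nor $a$.

Since $(\ell-2)/(\ell-1)\ge(1-1/\ell)^2$, the permitted proportion of tuples modulo $M$ is
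\begin{equation}\label{eq:local}
\gg\frac1{\Gamma q}\Bigl(\eta\,\frac{\varphi(S)}S\Bigr)^{k+1}.
\end{equation}
In the other direction, any admissible active $\mathbf h$ lies in a proportion at most $1/\ell$ of the tuples modulo each $\ell\mid\Gamma q$. Indeed, one coordinate is then determined by the others.

\step{Step 2: The remaining primes.} Fix a permitted class modulo $M$, and choose the $h_i$ in it independently, with probabilities proportional to $1/h_i$. Call $\ell\nmid M$ \emph{bad} if it divides two of the $h_i$, or divides both $h_{k+1}$ and $R$. A prime $\ell\nmid M$ that divides exactly one $h_i$ with $i\le k$ cannot divide $R$, by \eqref{eq:R}. So $\xi$ is admissible and active if there is no bad prime.

By \eqref{eq:harm}, $h_i$ lies in a given class modulo $\ell$ with probability $\ll1/\ell+Z^{3-10^i}$. If $\ell\mid h_i$ and $j>i$, then $Z^{3-10^j}\le1/\ell$. If $\ell\mid R$, then $Z^{3-10^{k+1}}\le1/\ell$. Also, when $\ell\nmid h_4\cdots h_k$, the condition $\ell\mid R$ allows at most one class for $h_3$. The probability that a bad prime exists is therefore
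\[
\ll\sum_{\ell_0<\ell\le P}\frac1\ell\Bigl(\frac1\ell+\frac1Z\Bigr)\ll\frac1{\ell_0}+\frac{\log t}Z,
\]
with implied constants independent of $\ell_0$. We fix $\ell_0$ so that this probability is at most $1/2$ for large $Z$.

\step{Step 3: Summation over the small variables.} We have $1/d=\Gamma q/(KS\prod h_i)$. By \eqref{eq:harm} and the two preceding steps, the sum of $1/d$ over admissible active $\mathbf h$ is $\ll t^{k-1}/(KS)$ and
\[
\gg\frac{t^{k-1}}{KS}\Bigl(\eta\,\frac{\varphi(S)}S\Bigr)^{k+1}.
\]
Put $r=D-k+1$. Each $S$ arises from $r^{\omega(S)}$ choices of the small variables, and the upper bound in \eqref{eq:sumd} follows.

For the lower bound, expand
\[
\prod_{\substack{\ell\le Z^{1/(4r)}\\\ell\nmid KmW}}\Bigl(1+\frac r\ell\Bigl(1-\frac1\ell\Bigr)^{k+1}\Bigr)\gg\eta^rt^r
\]
as a sum over squarefree $S$. With these weights the mean of $\log S$ is at most $t/4+O(1)$. By Markov's inequality, at least half of the sum comes from $S\le Z$. Since $r+k+1=D+2$, this proves \eqref{eq:sumd}.

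\step{Step 4: Supplying the primes.} Call $d\le P^{1/3}$ \emph{poor} if some reduced class modulo $d$ has $\sum_{P<p\le P^3}1/p<1/d$. Since $\log3>1$, \eqref{eq:BV} gives
\[
\sum_{d\text{ poor}}\frac1d\ll_At^{-A}.
\]
The tuple $\mathbf z=(z_J)_{J\not\subseteq T}$ determines $d$, and each $d$ arises from at most $\tau(d)^D$ tuples. By Cauchy--Schwarz, the sum of $1/d$ over the tuples $\mathbf z$ with poor $d$ is also $\ll_At^{-A}$.

Let $\nu(\mathbf z)$ count the choices of $q$ and $(z_J)_{J\subseteq T}$ that complete $\mathbf z$ to an admissible active configuration. Consider two such choices, with $e=\Gamma q$ and $e'=\Gamma'q'$. By the end of Step 1 they confine $\mathbf h$ to a proportion at most $1/[e,e']$ of the tuples modulo $[e,e']\le Z^2$. Hence
\[
\sum_{\mathbf z}\frac{\nu(\mathbf z)^2}d\ll t^{D}\sum_{\substack{e,e'\le Z\\\text{squarefree}}}\frac{D^{\omega(e)+\omega(e')}}{[e,e']}\ll t^{O(1)}.
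\]
By Cauchy--Schwarz again, poor moduli contribute $O_A(t^{-A})$ to \eqref{eq:sumd}. This is negligible because $K\le t^{2^k}$ and $\eta\gg1/\log t$.

For each admissible $\xi$ whose $d$ is not poor, select primes belonging to $\xi$ with reciprocal sum in $[1/(2d),1/d]$. This is possible because $p>2d$. Let $\mathcal W$ consist of the selected pairs; it does not depend on $b$. Summing over the factorizations of $m$ completes the proof.
\end{proof}

\subsection{Conditional independence and transfer to an interval}

\begin{proposition}[Lower tail for rough integers]\label{prop:tail}
There are constants $c_1,C_1>0$, depending only on $k$, with the following property. Assume \eqref{eq:Km}, put $\theta=c_1\eta^{D+2}$, and let $j$ be an integer with $1\le j\le\mu$. For $X\ge P^{20j}$,
\[
\#\{n\le X:\ n\text{ is $Z$-rough},\ f_k(K,mn)<\theta\mu\}\le X\Bigl(\frac{C_1j}{\theta^2\mu}\Bigr)^j.
\]
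\end{proposition}

\begin{proof}
Choose $c_1$ and $C\ge1$ so that $2\theta\mu\le\mu(b)\le C\mu$ for all $b$. Let $F(n)$ count the pairs $(\xi,p)\in\mathcal W$ with $\xi$ active at $b(n)$ and $p\mid an+u$. Put $\Delta(n)=F(n)-\mu(b(n))$. For rough $n$, Lemma~\ref{lem:rigid}(a) and (c) give $F(n)\le f_k(K,mn)$. So every integer being counted has $|\Delta(n)|>\theta\mu$.

\step{Step 1: The moment in the periodic model.} By Lemma~\ref{lem:rigid}(b), the classes attached to one prime $p$ are distinct. Given $b$, the function $F$ is therefore a sum of independent Bernoulli variables, one for each $p$, with total mean $\mu(b)$. Hence $\E e^{\pm x\Delta}\le e^{C\mu x^2}$ for $0<x\le1$. Using
\[
\Delta^{2j}\le\Bigl(\frac{2j}{ex}\Bigr)^{2j}e^{x|\Delta|},\qquad x=\sqrt{\frac j{C\mu}},
\]
we obtain $\E\Delta^{2j}\le2(2Cj\mu)^j$.

\step{Step 2: Transfer.} Lemma~\ref{lem:rigid}(b) and \eqref{eq:size} give $|\mathcal W|\le P^4$. Moreover
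\[
\Delta(n)=\sum_{(\xi,p)\in\mathcal W}\ind_{q\mid ab(n)+u}\Bigl(\ind_{p\mid an+u}-\frac1p\Bigr),
\]
and each term is bounded by $1$ and has period $pq\le P^4$. Expanding the power yields
\[
\sum_{n\le X}\Delta(n)^{2j}=X\,\E\Delta^{2j}+O(P^{16j}).
\]
The result follows on dividing by $(\theta\mu)^{2j}$.
\end{proof}

\subsection{Parameter choices: fixed and growing numerators}

\begin{theorem}[The exponent $D/(D+1)$]\label{thm:k}
Fix $k\ge3$ and $K\ge1$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that, uniformly for $N\ge3$ and $B\ge(\log N)^{D/(D+1)}$,
\[
\#\{n\le N:\ f_k(K,n)\le B\}\ll N(\log N)\exp\bigl(-cB^{-1/D}\log N\bigr).
\]
In particular, for some $c'>0$,
\[
E_{K,k}(N)\ll N\exp\bigl(-c'(\log N)^{1-1/(2^k-k-1)}\bigr).
\]
\item For every $A\ge1$, all but $O(N/(\log N)^A)$ primes $p\le N$ satisfy $f_k(K,p)\gg(\log N)^D$.
\end{enumerate}
The constants depend on $K$ and $k$, and in (b) on $A$.
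\end{theorem}

\begin{proof}
Take $m=1$, so that $\theta$ is a constant. For (a), put
\[
t=C_2B^{1/D},\qquad j=\Bigl\lfloor\frac{\log N}{40\cdot10^{k+2}\,t}\Bigr\rfloor,
\]
where $C_2$ is a large constant. We may assume $j\ge1$, since otherwise the bound is trivial. We have $j\le B$ and $\mu=C_2^DB/K$. For large $C_2$ it follows that $j\le\mu$, $\theta\mu>B$ and $C_1j/(\theta^2\mu)\le1/e$. Also $P^{20j}\le\sqrt N$.

Write $n=n_0n'$ with cutoff $Z$. By \eqref{eq:smooth}, the integers with $n_0>\sqrt N$ number $O(Nt\,e^{-(\log N)/(2t)})$. For each $n_0\le\sqrt N$, \eqref{eq:div} and Proposition~\ref{prop:tail} leave at most $e^{-j}N/n_0$ values of $n'$. Summing over $n_0$ gives $O(Nte^{-j})$. Since $t\le\log N$, this proves (a).

For (b), apply Proposition~\ref{prop:tail} with $X=N$, $j=\lceil A\rceil$ and $t=(\log N)/(20\cdot10^{k+2}j)$. The primes up to $Z\le\sqrt N$ are negligible.
\end{proof}

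\begin{theorem}[Large numerators]\label{thm:range}
Fix $k\ge3$, $0<\beta<1$ and $\eps>0$, and put
\[
\lambda=D+\beta\log(2^k-1),\qquad I(\beta)=\beta\log\beta-\beta+1>0.
\]
Uniformly for $1\le K\le(\log N)^{\lambda-\eps}$, all but at most $N(\log N)^{-I(\beta)+o(1)}$ integers $n\le N$ satisfy
\[
f_k(K,n)\ge\frac{(\log N)^{\lambda-\eps}}K\ge1.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Choosing the factor $m$.} Put $L=\log\log N$, $t=(\log N)/L^2$ and $r=\lceil\beta L\rceil$. Let $\mathcal P$ be the set of primes in $((\log N)^{2^k},Z^{1/(2L)}]$, so that $\sum_{\ell\in\mathcal P}1/\ell=L+O(\log L)$. Let $\omega_{\mathcal P}(n)$ count the prime factors of $n$ in $\mathcal P$. By \eqref{eq:mean},
\[
\#\{n\le N:\ \omega_{\mathcal P}(n)<r\}\le\beta^{-r}\sum_{n\le N}\beta^{\omega_{\mathcal P}(n)}\le N(\log N)^{-I(\beta)+o(1)}.
\]
Discard these integers. Write $n=n_0n'$ with cutoff $Z$, and also discard the $O(Nte^{-L^2/2})$ integers with $n_0>\sqrt N$. For each remaining $n_0$, let $m$ be the product of its $r$ least prime factors in $\mathcal P$. Since $\lambda<2^k-2$ and $m\le Z^{2/3}$, condition \eqref{eq:Km} holds.

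\step{Step 2: Sieving the rough part.} We have
\[
\mu=\frac{(\log N)^{\lambda+o(1)}}K\ge(\log N)^{\eps/2},\qquad\theta=(\log N)^{-o(1)}.
\]
In particular $\theta\mu\ge(\log N)^{\lambda-\eps}/K$. Apply Proposition~\ref{prop:tail} with $X=N/n_0$ and $j=\lceil9/\eps\rceil$. All but $O(X/(\log N)^3)$ values of $n'$ satisfy
\[
f_k(K,n)\ge f_k(K,mn')\ge\theta\mu.
\]
Summing over $n_0$ leaves $O(N/(\log N)^2)$ further exceptions. This is acceptable because $I(\beta)<1$.
\end{proof}

\section{The full-mass sieve and the constant for three fractions}\label{sec:full}

The restrictions in Section~\ref{sec:many} lose a large constant factor of the mass. For $k=3$ we now keep asymptotically the whole family
\begin{equation}\label{eq:II}
\frac Kn=\frac1{uvw}+\frac1{navw}+\frac1{nuav},\qquad w=\frac{an+u}{Kuav-1}\in\Z_{>0}.
\end{equation}
Notation from Section~\ref{sec:many} is not retained. Fix $K\ge4$ and a small $\eps>0$, and let $t\to\infty$. Constants in $O(\eps)$ depend only on $K$, while other implied constants may also depend on $\eps$. Put
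\[
\kappa=\frac1K\prod_{\ell\mid K}(1-\ell^{-2})\prod_{\ell\nmid K}(1-\ell^{-3}),\qquad
y=e^{\eps^3t},\qquad Q=e^{\eps^2t},\qquad Y=e^{\eps t}.
\]
For a triple $\alpha=(u,a,v)$, write
\[
s_\alpha=Kuav-1=q_\alpha m_\alpha,
\]
with $q_\alpha$ smooth and $m_\alpha$ rough for the cutoff $y$. Let $\mathcal T$ be the set of triples with
\[
Y<u,a,v\le e^{t/\eps},\qquad\gcd(u,a)=1,\qquad q_\alpha\le Q.
\]
Each $m_\alpha$ exceeds $1$ and has at most $\nu=\lceil4\eps^{-4}\rceil$ prime factors, counted with multiplicity. Let $A_\alpha$ be the residue class $\{n:m_\alpha\mid an+u\}$. Call $\alpha$ \emph{active at $b$} if $q_\alpha\mid ab+u$. By \eqref{eq:II}, a $y$-rough exceptional $n$ avoids $A_\alpha$ for every $\alpha$ active at $b(n)$.

\subsection{Asymptotic mass and overlaps of the classes}

\begin{lemma}[Mass]\label{lem:mass}
Uniformly in $b$, with sums over the active $\alpha\in\mathcal T$,
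\[
\sum\frac1{m_\alpha}\ll t^3,\qquad
\sum\frac{s_\alpha^{-1/t}}{m_\alpha}=(1+O(\eps))\kappa t^3,\qquad
\sum\frac{s_\alpha^{-1/t}\log s_\alpha}{m_\alpha}=(3+O(\eps))\kappa t^4.
\]
\end{lemma}

\begin{proof}
Divide the range into boxes $I_1\times I_2\times I_3$, where $I_i=(U_i,e^\eta U_i]$ for a common $\eta\in[\eps,2\eps]$. It suffices to show that each box contributes $(1+O(\eps))\kappa\eta^3$ to $\sum1/m_\alpha$. The assertions then follow by Riemann summation in $\log u$, $\log a$ and $\log v$.

\step{Step 1: The sum over $v$.} Fix a $y$-smooth $q\le Q$ coprime to $K$, and coprime $u,a$ with $q\mid ab+u$. Since $b$ is a unit, $\gcd(ua,q)=1$. The integers $(Kuav-1)/q$ with $v\in I_3$ form $|I_3|/q+O(1)$ consecutive terms of a reduced progression modulo $Kua$. The number $Kua$ has $O(1)$ prime factors above $y$. By \eqref{eq:FL}, the number of rough terms is therefore
\[
(1+O(\eps))\frac{|I_3|}q\,V_y\,g(u,a),\qquad V_y=\prod_{\ell\le y}(1-1/\ell),\quad g(u,a)=\frac{Kua}{\varphi(Kua)}.
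\]
Each has weight $1/m_\alpha=(1+O(\eps))q/(KU_1U_2U_3)$.

\step{Step 2: The sum over $u,a$.} Put $g(u,a)=0$ when $\gcd(u,a)>1$. Then $g$ is a product of local factors. Their means on the lattice $q\mid ab+u$ are
\[
\gamma_\ell(q)=1-\frac1\ell\quad(\ell\mid q),\qquad1+\frac1\ell\quad(\ell\mid K),\qquad1+\frac1{\ell^2}\quad(\ell\nmid Kq).
\]
Write $g(u,a)=\sum_{e\mid u,\,f\mid a}\beta(e,f)$. Up to the constant $K/\varphi(K)$, the function $\beta$ is multiplicative and supported on squarefree $e,f$. It satisfies $\beta(\ell,1),\beta(1,\ell)\ll1/\ell$ and $\beta(\ell,\ell)\ll1$, so
\[
\sum_{e,f}|\beta(e,f)|(ef)^{-3/4}<\infty.
\]
The terms with $ef>Q^8$ contribute $O(U_1U_2Q^{-2})$, both to the sum over the box and to its expected value. The other terms are counted by periodicity modulo $qef$, with total error $O(U_1U_2Q^{15}/Y)$. Hence
\[
\sum_{\substack{u\in I_1,\ a\in I_2\\q\mid ab+u}}g(u,a)=(1+o(1))\frac{|I_1||I_2|}q\prod_\ell\gamma_\ell(q).
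\]

\step{Step 3: The sum over $q$.} The contribution of the box is now
\[
(1+O(\eps))\,\eta^3\,\frac{V_y}K\sum_q\frac1q\prod_\ell\gamma_\ell(q).
\]
By \eqref{eq:smooth}, dropping the restriction $q\le Q$ changes the coefficient of $\eta^3$ by $O(\eps)$. For $\ell\mid K$, the resulting Euler factor is $(1-1/\ell)(1+1/\ell)=1-\ell^{-2}$. For the other $\ell\le y$ it is $(1-1/\ell)(1+\ell^{-2}+\ell^{-1})=1-\ell^{-3}$. The primes above $y$ contribute $1+o(1)$.
\end{proof}

Let $\mathcal T^*$ be obtained from $\mathcal T$ by deleting every $\alpha$ for which $A_\alpha=A_{\alpha'}$ for some $\alpha'\ne\alpha$ in $\mathcal T$.

\begin{lemma}[Coincidences and overlaps]\label{lem:overlap}
\begin{enumerate}[(a)]
\item We have $\sum_{\alpha\in\mathcal T\setminus\mathcal T^*}1/m_\alpha\ll1/Y$. In particular, Lemma~\ref{lem:mass} holds for $\mathcal T^*$.
\item Put $\delta=y^{-1/2}$. For every $b$, every prime $\ell$, every $g>1$ and every class $C$ modulo $g$, the active triples satisfy
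\begin{equation}\label{eq:overlap}
\sum_{\ell\mid m_\alpha}\frac1{m_\alpha}\le\delta,\qquad
\sum_{\substack{g\mid m_\alpha,\ g\ne m_\alpha\\A_\alpha\subseteq C}}\frac g{m_\alpha}\le\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Coincidences.} Suppose that $\alpha\ne\alpha'$ have the same class modulo $m=m_\alpha=m_{\alpha'}$. Then $ua'-u'a=jm$ for some integer $j$. If $j=0$, then $(u,a)=(u',a')$ and $q\equiv q'\pmod{Kua}$. This forces $q=q'$ and $\alpha=\alpha'$. By symmetry we may therefore assume $j\ge1$.

Using $qm\equiv-1\pmod u$ and $q'm\equiv-1\pmod{a'}$, we find that
\[
u\mid qu'a-j,\qquad a'\mid q'u'a-j.
\]
Neither right side vanishes. If $j=qu'a$, then $a'=Ku'a^2v$, contradicting $\gcd(u',a')=1$. If $j=q'u'a$, then $u=Ku'^2av'$, contradicting $\gcd(u,a)=1$. By the divisor bound, each choice of $(q,q',u',a,j)$ thus leaves $e^{o(t)}$ choices for $(u,a')$. These determine $m$, $v$ and $v'$. Moreover
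\[
u'aj\le\frac{ua\cdot u'a'}m\le\frac{Q^2m}{Y^2}.
\]
So there are at most $e^{o(t)}Q^4M/Y^2$ coincidences with $M<m\le2M$. Summing dyadically proves (a).

\step{Step 2: The first bound in (b).} Split the triples into $O(t^3)$ dyadic boxes with $u\asymp U$, $a\asymp A$ and $v\asymp V$. For any modulus $e$ and residue $\rho$, the number of coprime pairs $(u,a)$ in a box with $e\mid a\rho+u$ is
\begin{equation}\label{eq:lattice}
O(1+UA/e),
\end{equation}
because the corresponding fractions $u/a$ are $\gg e/A^2$ apart.

We may assume $\ell>y$. If $\ell\le Q^3$, fix a box and $q_\alpha=q$. There are $O(UA/q)$ pairs $(u,a)$ and $O(V/(q\ell))$ values of $v$, each with weight $O(q/(UAV))$. The total over all boxes and all $q$ is $O(t^4/\ell)$. If $\ell>Q^3$, each $s$ arises from $e^{o(t)}$ triples, so the sum is at most $e^{o(t)}Q/\ell$. Both bounds are less than $\delta$.

\step{Step 3: The second bound in (b).} We may assume that $g$ is $y$-rough. Consider first a box with $UAV>gQ^3$, and fix $q_\alpha=q$. Apply \eqref{eq:lattice} with $e=gq$, and note that $v$ is determined modulo $gq$. The contribution is
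\[
\ll\frac{gq}{UAV}\Bigl(1+\frac{UA}{gq}\Bigr)\Bigl(1+\frac V{gq}\Bigr)=\frac{gq}{UAV}+\frac1V+\frac1{UA}+\frac1{gq}.
\]
Its sum over $q\le Q$ is $O(t/y)$.

If instead $UAV\le gQ^3$, then $UA\le g$ and $V\le g$. By \eqref{eq:lattice} with $e=g$, the box contains only $O(1)$ relevant triples for all $q$ together. Each has weight $g/m_\alpha<1/y$, since $m_\alpha/g$ is rough and exceeds $1$. The total over all boxes is $O(t^4/y)$, which is less than $\delta$.
\end{proof}

\subsection{Almost orthogonality of centred products}

Call a set $S$ of indices \emph{coprime} if the $m_\alpha$, $\alpha\in S$, are pairwise coprime. A subscript $S$ denotes a product over $\alpha\in S$.

\begin{lemma}[Cluster bound]\label{lem:cluster}
Let $(A_\alpha)$ be a finite family of distinct residue classes satisfying \eqref{eq:overlap}. Suppose that each modulus $m_\alpha>1$ has at most $\nu$ prime factors, counted with multiplicity. Let $L\ge1$ satisfy $\sum1/m_\alpha\le L$, put $B=(2\nu L+1)^\nu$, and assume that
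\[
32LB\,\delta^{1/(4\nu)}\le1.
\]
Put $\phi_\alpha=1/m_\alpha-\ind_{A_\alpha}$, and let $0\le\lambda_\alpha\le1$. Then
\[
\sum_{S,S'}\lambda_S\lambda_{S'}\,|\E\,\phi_S\phi_{S'}|\le\exp\Bigl(1+\sum_\alpha\frac{\lambda_\alpha^2}{m_\alpha}\Bigr),
\]
where $S$ and $S'$ run over coprime sets with at most $L$ elements.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to connected pairs.} On the disjoint union $S\sqcup S'$, join two vertices when their moduli share a prime. The expectation factors over the connected components, and it vanishes if there is an isolated vertex. The left side is therefore at most the exponential of the same sum taken over connected pairs with $2\le r\le2L$ vertices.

The diagonal pairs $(\{\alpha\},\{\alpha\})$ contribute at most $\sum\lambda_\alpha^2/m_\alpha$. We show that all other connected pairs contribute at most $1$, even when every $\lambda_\alpha=1$.

\step{Step 2: Exposing the vertices.} Expand the product of the $\phi_\alpha$ and take absolute values. In each term, call a vertex \emph{marked} if it supplies the factor $\ind_{A_\alpha}$. Order the vertices $\alpha_1,\dots,\alpha_r$ so that $\alpha_1$ has the least modulus and every later vertex is adjacent to an earlier one. Let $M_i$ be the least common multiple of the moduli of the marked vertices before $\alpha_i$.

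The term is a product of one factor for each vertex. An unmarked vertex gives $1/m_{\alpha_i}$. A marked vertex gives $\gcd(m_{\alpha_i},M_i)/m_{\alpha_i}$ if its class is compatible with the earlier marked classes, and $0$ otherwise. Call a step $i\ge2$ \emph{forced} if $\alpha_i$ is marked and $m_{\alpha_i}\mid M_i$, and \emph{free} otherwise.

Given the earlier vertices, we sum the factor over all choices of $\alpha_i$. The first step gives at most $L$. The number $M_i$ has at most $B$ divisors with at most $\nu$ prime factors. Since the classes are distinct, a forced step gives at most $B$. At a free step, the vertices that are unmarked or have modulus coprime to $M_i$ give at most $r\nu\delta\le B\delta$, by the first bound in \eqref{eq:overlap}. The others give at most $B\delta$, by the second bound. So a free step gives at most $2B\delta$.

\step{Step 3: Many steps are free.} Let $f$ be the number of free steps. Forced steps introduce no new primes, so at most $\nu(f+1)$ primes occur. Since $S$ and $S'$ are coprime sets, at least $r/2$ primes occur. Thus $f\ge r/(2\nu)-1$.

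If $f=0$, then every vertex is marked and every modulus divides $m_{\alpha_1}$. By minimality all the moduli are equal, so $r=2$. The term then vanishes unless the pair is diagonal. Hence every remaining nonzero term has
\[
f\ge\max\Bigl(1,\frac r{2\nu}-1\Bigr)\ge\frac r{4\nu}.
\]
There are at most $8^r$ ways to specify the side, the mark and the type of each step. The total is therefore at most
\[
\sum_{r\ge2}\bigl(16LB\,\delta^{1/(4\nu)}\bigr)^r\le1.\qedhere
\]
\end{proof}

\subsection{The tilted Selberg weight and parameter optimization}

\begin{theorem}[The constant for three fractions]\label{thm:const}
For fixed $K\ge4$ and $N\to\infty$,
\[
E_{K,3}(N)\le N\exp\bigl(-(c_K+o(1))(\log N)^{3/4}\bigr),\qquad c_K=4\Bigl(\frac\kappa{216}\Bigr)^{1/4}.
\]
For the Erd\H{o}s--Straus equation, $\kappa=3/(14\zeta(3))$ and $c_4=2(63\zeta(3))^{-1/4}=0.6779\ldots$.
\end{theorem}

\begin{proof}
Put $\log X=(1+C\eps)\,3\kappa t^4$, where $C=C(K)$ is sufficiently large. Define
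\[
\Phi(n)=\sum_{\substack{S\subseteq\mathcal T^*\text{ coprime}\\s_S\le X}}\ \prod_{\alpha\in S}\ind_{\alpha\text{ active at }b(n)}\,\phi_\alpha(n).
\]
Let $\Theta(b)$ be the sum of $s_\alpha^{-1/t}/m_\alpha$ over the active $\alpha\in\mathcal T^*$. By Lemmas~\ref{lem:mass} and~\ref{lem:overlap}(a), $\Theta(b)=(1+O(\eps))\kappa t^3$.

\step{Step 1: The weight is large on exceptions.} Let $n$ be $y$-rough and exceptional, and write $\Theta=\Theta(b(n))$. Then $\Phi(n)=\sum1/m_S$, summed over the active coprime sets $S$ with $s_S\le X$.

Draw $h=\lfloor\Theta\rfloor$ active triples independently, with probabilities $s_\alpha^{-1/t}/(m_\alpha\Theta)$. By \eqref{eq:overlap}, their moduli $m_\alpha$ are pairwise coprime with probability $1-O(h^2\delta)$. By Lemma~\ref{lem:mass}, the sum of their $\log s_\alpha$ has mean $(3+O(\eps))\kappa t^4$. Its variance is $O(t^5)$. So with probability at least $1/2$ they form a coprime set with $X^{1-2C\eps}\le s_S\le X$. Therefore
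\begin{equation}\label{eq:lower}
\Phi(n)\ge X^{(1-2C\eps)/t}\,\frac{\Theta^h}{2\,h!}\ge\exp\bigl((4-O(\eps))\kappa t^3\bigr).
\end{equation}

\step{Step 2: The mean square.} Condition on $b$, and apply Lemma~\ref{lem:cluster} to the active triples in $\mathcal T^*$, with $L=t^4$ and $\lambda_\alpha=s_\alpha^{-1/(2t)}$. Its numerical hypothesis holds for large $t$, because $\nu$ is fixed and $\delta=e^{-\eps^3t/2}$. Every set occurring in $\Phi$ has $O(t^3)$ elements, and every pair of such sets satisfies $1\le X^{1/t}\lambda_S\lambda_{S'}$. Hence
\begin{equation}\label{eq:upper}
\E\,\Phi^2\le X^{1/t}\max_b e^{1+\Theta(b)}\le\exp\bigl((4+O(\eps))\kappa t^3\bigr).
\end{equation}

\step{Step 3: Transfer to an interval.} The function $\Phi$ is a linear combination of indicators of residue classes. The sum of the absolute values of the coefficients is at most
\[
\sum_{s_S\le X}\prod_{\alpha\in S}2\tau(s_\alpha)\le X^{1+\eps}\exp\Bigl(\sum_{s\ge1}\frac{2\tau(s)\tau_3(s+1)}{s^{1+\eps}}\Bigr)\ll X^{1+\eps}.
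\]
It follows that $\sum_{n\le N'}\Phi(n)^2=N'\,\E\Phi^2+O(X^{2+2\eps})$ for every $N'$. Choose $t$ so that $X^{2+2\eps}=N^{1-2\eps}$. Then
\[
t=(1+O(\eps))\Bigl(\frac{\log N}{6\kappa}\Bigr)^{1/4}.
\]
For $N'\ge N^{1-\eps}$, \eqref{eq:lower} and \eqref{eq:upper} show that the number of $y$-rough exceptional $n\le N'$ is
\[
\ll N'\exp\bigl(-(4-O(\eps))\kappa t^3\bigr).
\]

\step{Step 4: Restoring the small primes.} If $n=n_0n'$ is exceptional, then so is $n'$, by \eqref{eq:div}. Summing the last bound with $N'=N/n_0$ over smooth $n_0\le N^\eps$ costs a factor $O(t)$. By \eqref{eq:smooth}, the integers with $n_0>N^\eps$ number $O(Nt\exp(-\eps^{-2}(\log N)/t))$, which is smaller. Finally,
\[
4\kappa t^3=(1+O(\eps))\,c_K(\log N)^{3/4},
\]
and $\eps$ is arbitrary.
\end{proof}

\subsection{Concluding remarks}

For the Erd\H{o}s--Straus equation we have improved the constant in the exponent, and extended the bound to integers with few solutions. We have not obtained an exponent above $3/4$. Both of our sieves use only the distribution of $[1,N]$ in residue classes, with a total error smaller than $N$. This limits them to $O((\log N)/t)$ simultaneous witnesses of size $e^t$. Trybushnyi \cite{Try} shows that $3/4$ is the limit of square-sieve weights in an independent model of these classes. A larger exponent seems to require information about intersections of witnesses whose common modulus exceeds every fixed power of $N$.

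We do not claim that $c_K$ is optimal, since \eqref{eq:II} is only one of the parametric families listed in \cite{ET}. We expect that $3+\log7$ is the exact threshold in Theorem~\ref{thm:range} for $k=3$, but we have not proved the converse.

\end{document}
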